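\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\R}{\mathbb R}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\sign}{\mathrm{sign}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\const}{\mathrm{const}\,}

\begin{document}

\title[Symmetric differences and Tauberian theorems]
{Symmetric Differences and Fourier Tauberian Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{26A48, 40E05}
\keywords{Fourier Tauberian theorems, monotone functions,
Chebyshev's integral inequality}

\maketitle

Suppose that the Fourier transform of a non-decreasing function $F$
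is known near the origin. This determines the convolution $\rho*F$
for suitable test functions $\rho$, and a Fourier Tauberian theorem
says how far $F$ can be from $\rho*F$. Such theorems have been a
standard tool in spectral asymptotics since the work of Levitan
\cite{L} and H\"ormander \cite{H}; see also \cite{SV}.

Yu.~Safarov \cite{Sa} found a version in which the error is itself a
convolution and all constants are explicit. It consists of a pointwise
estimate and an integrated estimate (Theorems 1.3 and 1.6 of
\cite{Sa}); for later applications see \cite{MS} and \cite{LS}. His
proof works with three kernels obtained by integrating $\rho$. A
Stieltjes integration by parts, with boundary terms at a jump and at
infinity, writes $F-\rho*F$ as the convolution of $F'$ with one of
them. The kernels are then compared with each other by means of an
identity relating all three and the monotonicity of a quotient.

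The purpose of this paper is to prove both estimates, with the same
constants, without any of these steps. We pair the values of $F$ at
points symmetric about $\tau$. The second difference of $F$ is bounded
by the first difference $A$, and $A$ grows with the step $\mu$. The
pointwise theorem then follows on integrating
$$
(\mu-c)\,\bigl(A(\mu)-A(c)\bigr)\ \ge\ 0
$$
against $\rho$, where $c$ is the first absolute moment of $\rho$.
Several hypotheses of \cite{Sa} become unnecessary: the condition on
$F$ at infinity, the normalization of $F$ at its jumps, and the
continuity and pointwise decay of $\rho$.

The displayed inequality is the familiar device which proves
Chebyshev's inequality for similarly ordered functions (see
\cite{HLP} for the latter). What we add is its application to the
symmetric differences, which we have not found in the literature. Two
other lines of work are close. For probability distribution functions,
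two-sided bounds of this type with a single scale go back to Bohman
\cite{Bo} and Prawitz \cite{Pr}; they rest on majorants of the step
function and are surveyed in \cite{Pi}. Debruyne \cite{D1}, \cite{D2}
obtains very short proofs of one-sided Tauberian theorems from test
functions with one change of sign. Applied directly here, his argument
gives the pointwise bound only with a shift of the variable
(Remark \ref{R1.4}).

The whole proof consists of Lemma \ref{L1.1} and Theorems \ref{T1.2}
and \ref{T1.5}; it quotes nothing beyond basic integration theory.
Section 2 is an illustration. There the same differences give
Safarov's bounds for functions of power growth, with one constant
slightly reduced.

In what follows $\,k*F(\tau):=\int k(\tau-s)\,F(s)\,\dr s\,$ and
$\,k*F'(\tau):=\int k(\tau-s)\,\dr F(s)$. These integrals will always
converge absolutely or have non-negative integrands, so they agree
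with the improper integrals used in \cite{Sa}. The Fourier transform
is $\,\hat k(t):=(2\pi)^{-1/2}\int e^{-it\tau}k(\tau)\,\dr\tau$.

\section{Tauberian estimates I: proofs}

Fix a non-decreasing function $F:\R\to\R$ and numbers $T\ge\de>0$.

\subsection{Symmetric differences}
Our test function is any measurable function $\rho$ on $\R$ such that
\begin{enumerate}
\item[(1)] $\rho$ is even and non-negative;
\item[(2)] $\int\rho(\mu)\,\dr\mu=1$;
\item[(3)] $c:=\int|\mu|\,\rho(\mu)\,\dr\mu<\infty$.
\end{enumerate}
The number $c$ is positive; in \cite{Sa} it is called $c_{\rho,1}$.
The theorems of \cite{Sa} assume (1), (2) and the bound
$\rho(\mu)\le\const(1+\mu^2)^{-m-1}$ with $m>0$, which implies (3).
Their statements involve the functions
$$
\rho_T(\tau)\ :=\ T\rho(T\tau)\,,\qquad
\rho_{\de,0}(\tau)\ :=\ \de\int_{\de\tau}^\infty\mu\,\rho(\mu)\,\dr\mu
\ =\ \de\int_{\de|\tau|}^\infty\mu\,\rho(\mu)\,\dr\mu\,.
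$$

Write $\,\M[g]:=\int_0^\infty g(\mu)\,\rho(\mu)\,\dr\mu$. By (1)--(3),
\begin{equation}\label{1.1}
\M[1]=\tfrac12\,,\qquad \M[c-\mu]=0\,.
\end{equation}
For $\mu\ge0$ put
\begin{align*}
A_\tau(\mu)\ &:=\ F(\tau+\mu/\de)-F(\tau-\mu/\de)\,,\\
B_\tau(\mu)\ &:=\ \bigl[F(\tau)-F(\tau-\mu/T)\bigr]
-\bigl[F(\tau+\mu/T)-F(\tau)\bigr]\,.
\end{align*}
The function $A_\tau$ is non-decreasing. Since $T\ge\de$, both square
brackets lie between $0$ and $A_\tau(\mu)$, so that
$\,|B_\tau|\le A_\tau$.

\begin{lemma}\label{L1.1}
We have
\begin{equation}\label{1.2}
\rho_{\de,0}*F'(\tau)\ =\ \de\,\M[\mu A_\tau]\,,
\end{equation}
the value $+\infty$ being allowed. If $\,\M[A_\tau]<\infty\,$ then
$\rho_T*F(\tau)$ converges absolutely and
\begin{equation}\label{1.3}
F(\tau)-\rho_T*F(\tau)\ =\ \M[B_\tau]\,.
\end{equation}
\end{lemma}

\begin{proof}
By Tonelli's theorem,
$$
\rho_{\de,0}*F'(\tau)\ =\ \de\int_0^\infty\mu\,\rho(\mu)
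\left(\int_{|s-\tau|<\mu/\de}\dr F(s)\right)\dr\mu\,.
$$
The inner integral equals $A_\tau(\mu)$ for all but countably many
$\mu$, which gives (\ref{1.2}). The substitutions $s=\tau\pm\mu/T$
turn $\rho_T*F(\tau)$ into $\M[F(\tau+\mu/T)]+\M[F(\tau-\mu/T)]$.
Both terms converge absolutely, because
$|F(\tau\pm\mu/T)|\le|F(\tau)|+A_\tau(\mu)$, and (\ref{1.3}) follows
from $\M[1]=\frac12$.
\end{proof}

\subsection{The two main inequalities}
The first result contains Theorem 1.3 of \cite{Sa}.

\begin{theorem}\label{T1.2}
If $\rho$ satisfies {\rm (1)--(3)} and
$\,\rho_{\de,0}*F'(\tau)<\infty\,$ then, for every $T\ge\de$, the
integral $\rho_T*F(\tau)$ converges absolutely and
\begin{equation}\label{1.4}
|F(\tau)-\rho_T*F(\tau)|\ \le\
c^{-1}\de^{-1}\,\rho_{\de,0}*F'(\tau)\,.
\end{equation}
\end{theorem}

\begin{proof}
As $A_\tau$ is non-decreasing,
$(\mu-c)\bigl(A_\tau(\mu)-A_\tau(c)\bigr)\ge0$. Hence
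$$
c\,|B_\tau(\mu)|\ \le\ c\,A_\tau(\mu)\ \le\
\mu\,A_\tau(\mu)+(c-\mu)\,A_\tau(c)\,.
$$
Apply $\M$. The last term disappears by (\ref{1.1}), and we are left
with
\begin{equation}\label{1.5}
\M[\,|B_\tau|\,]\ \le\ \M[A_\tau]\ \le\ c^{-1}\,\M[\mu A_\tau]\,.
\end{equation}
By Lemma \ref{L1.1}, this gives both assertions.
\end{proof}

\begin{remark}\label{R1.3}
The constant in (\ref{1.4}) is optimal for every $\rho$, $\de$ and
$T$. Indeed, if $F$ is the characteristic function of $(\tau,\infty)$
then $A_\tau=-B_\tau=1$ for $\mu>0$, and both sides equal $\frac12$.
If one requires, as in \cite{Sa}, that $F$ take the middle value at
its jumps, equality is approached by placing the jump at $\tau+\ve$
and letting $\ve\to+0$.
\end{remark}

\begin{remark}\label{R1.4}
The function $(1+\mu/c)\,\rho(\mu)$ has integral $1$ and changes sign
only at $\mu=-c$. Integrating it against
$F(\tau+\mu/\de)-F(\tau-c/\de)$, in the manner of \cite{D1}, one finds
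$$
F(\tau-c/\de)\ \le\ \rho_\de*F(\tau)
+c^{-1}\de^{-1}\,\rho_{\de,0}*F'(\tau)\,.
$$
It is the pairing of $\mu$ with $-\mu$ that removes the shift $c/\de$
and covers all $T\ge\de$ at once.
\end{remark}

The second result contains Theorem 1.6 of \cite{Sa}. As in that paper,
we integrate by parts in $\tau$. We do so for a fixed step $\mu$,
which makes estimates of kernels unnecessary.

\begin{theorem}\label{T1.5}
Suppose that $\rho$ satisfies {\rm (1)--(3)} and that
$\,E:=\rho_{\de,0}*F'\,$ is bounded on a compact interval $[a,b]$.
If $f\in C^1[a,b]$, $f\ge0$, $f'\ge0$ and $T\ge\de$ then
\begin{equation}\label{1.6}
\begin{split}
-f(b)\,E(b)\ &\le\ T\de\int_a^b f(\tau)
\bigl[F(\tau)-\rho_T*F(\tau)\bigr]\,\dr\tau\\
&\le\ f(a)\,E(a)+\int_a^b f'(\tau)\,E(\tau)\,\dr\tau\,.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Fix $\mu>0$ and let
$$
H(\tau)\ :=\ \int_\tau^{\tau+\mu/T}
\bigl[F(s)-F(s-\mu/T)\bigr]\,\dr s\,.
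$$
The integrand lies between $0$ and $A_\tau(\mu)$, so
$\,0\le T H(\tau)\le\mu A_\tau(\mu)$. Also, $H$ is locally Lipschitz
and $H'(\tau)=-B_\tau(\mu)$ for almost all $\tau$, so
$$
\int_a^b f(\tau)\,B_\tau(\mu)\,\dr\tau\ =\
f(a)H(a)-f(b)H(b)+\int_a^b f'(\tau)\,H(\tau)\,\dr\tau\,.
$$
Since $f,f'\ge0$, it follows that, for every $\mu>0$,
\begin{equation}\label{1.7}
-f(b)\,\mu A_b\ \le\ T\int_a^b f(\tau)\,B_\tau\,\dr\tau\ \le\
f(a)\,\mu A_a+\int_a^b f'(\tau)\,\mu A_\tau\,\dr\tau\,.
\end{equation}
Applying $\de\,\M$ and using Lemma \ref{L1.1}, we obtain (\ref{1.6}).
The order of integration may be changed because, by (\ref{1.2}) and
(\ref{1.5}), $\M[\mu A_\tau]$ and $\M[\,|B_\tau|\,]$ are bounded on
$[a,b]$.
\end{proof}

\begin{remark}\label{R1.6}
It is enough to assume that $E(a)$ and $E(b)$ are finite. For
$\tau\in[a,b]$ we have $\,A_\tau\le A_a+A_b+F(b)-F(a)$, so
(\ref{1.2}) then shows that $E$ is bounded on $[a,b]$.
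\end{remark}

\begin{remark}\label{R1.7}
Test functions of variable sign (compare Remark 1.8 of \cite{Sa}) need
no new argument. Let $\phi$ be real and even, with $\int\phi=1$ and
$|\phi|\le K\rho$. Then
$\,F(\tau)-\phi_T*F(\tau)=\int_0^\infty B_\tau\,\phi\,\dr\mu\,$
whenever $E(\tau)<\infty$, and (\ref{1.5}) gives
$$
|F(\tau)-\phi_T*F(\tau)|\ \le\ K\,c^{-1}\de^{-1}E(\tau)\,.
$$
Under the hypotheses of Theorem \ref{T1.5}, (\ref{1.7}) likewise gives
$$
\left|\int_a^b f\,(F-\phi_T*F)\,\dr\tau\right|\ \le\
\frac K{T\de}\left(f(a)E(a)+f(b)E(b)+\int_a^b f'E\,\dr\tau\right).
$$
\end{remark}

\section{Tauberian estimates II: an application}

\subsection{Choice of $\rho$}
Let $n$ be a positive integer. To make use of information on $\hat F$
near the origin, we add to (1)--(3) the conditions
\begin{enumerate}
\item[(4)] $\supp\hat\rho\subset[-1,1]$;
\item[(5)] $\int|\mu|^{n+1}\rho(\mu)\,\dr\mu\le\nu^{n+1}$ for some
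$\nu>0$.
\end{enumerate}
By H\"older's inequality, (5) yields
\begin{equation}\label{2.1}
\M[\mu^j]\ \le\ \tfrac12\,\nu^j\,,\qquad j=0,1,\dots,n+1\,.
\end{equation}

\begin{example}\label{E2.1}
This choice is taken from Section 2.2 of \cite{Sa}. Let $m$ be the
least integer greater than $n/2$. Let $\z$ minimize
$\|\z^{(m)}\|_{L_2}^2$ among real functions in
$H_0^m(-\frac12,\frac12)$ with $\|\z\|_{L_2}=1$, and denote the
minimum by $\nu_m^{2m}$. Extend $\z$ by zero and put
$\rho:=|\hat\z|^2$. The convolution theorem, Plancherel's theorem and
H\"older's inequality give (1)--(5) with $\nu=\nu_m$. Moreover,
$\rho\le(2\pi)^{-1}$ by the Cauchy--Schwarz inequality, so
$$
\pi-c\ =\ \int(\pi-|\mu|)\,\rho(\mu)\,\dr\mu\ \le\
\frac1{2\pi}\int_{-\pi}^{\pi}(\pi-|\mu|)\,\dr\mu\ =\ \frac\pi2\,.
$$
Thus $c\ge\pi/2$, as in Lemma 2.3 of \cite{Sa}.
\end{example}

\subsection{Functions of power growth}
Put $F_0(\tau):=\sign\tau\,|\tau|^n$.

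\begin{corollary}\label{C2.2}
Suppose that $\rho$ satisfies {\rm (1)--(5)}, that $F$ is
non-decreasing with $|F(\tau)|\le\const(1+|\tau|)^n$, and that the
distributions $\hat F$ and $\hat F_0$ coincide on $(-\de,\de)$. Then
\begin{equation}\label{2.2}
-\frac{\nu^2}{c}\ \le\
\frac{F(\tau)-\tau^n}{n\,\de^{-1}\,(\tau+\nu/\de)^{n-1}}
\ \le\ \frac{\nu^2}{c}+\frac\nu2\,,\qquad\forall\tau>0\,.
\end{equation}
\end{corollary}

\begin{proof}
The quotient in (\ref{2.2}) is continuous in $\de$, so we may assume
that $\hat F=\hat F_0$ on a neighbourhood of $[-\de,\de]$. Choose a
Schwartz function $\psi$ such that $\hat\psi$ has compact support in
this neighbourhood and equals $(2\pi)^{-1/2}$ on $[-\de,\de]$. Let
$k(s)$ be either $\rho_\de(s)$ or $-\de s\,\rho_\de(s)$. Then
$k=k*\psi$ by (4), and $(1+|s|)^nk(s)$ is integrable by (5). Hence
$$
k*(F-F_0)\ =\ k*\bigl(\psi*(F-F_0)\bigr)\ =\ 0\,.
$$
The two values of $k*F(\tau)$ are $\rho_\de*F(\tau)$ and
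$\M[\mu A_\tau]$. Therefore, when $T=\de$, both convolutions in
(\ref{1.4}) can be computed with $F_0$ in place of $F$.

Let $A^0_\tau$, $B^0_\tau$ be the differences of $F_0$ with $T=\de$,
and let $h=\mu/\de$. Since $F_0'(s)=n|s|^{n-1}$ and $\tau>0$,
$$
A^0_\tau(\mu)\ \le\ 2nh\,(\tau+h)^{n-1}\,,\qquad
0\ \le\ -B^0_\tau(\mu)\ \le\ nh\,(\tau+h)^{n-1}\,.
$$
Denote the denominator in (\ref{2.2}) by $D$. Expanding the powers and
using (\ref{2.1}) and Lemma \ref{L1.1}, we get
$$
\de^{-1}\rho_{\de,0}*F_0'(\tau)\ \le\ \nu^2D\,,\qquad
0\ \le\ \rho_\de*F_0(\tau)-\tau^n\ \le\ \tfrac12\,\nu D\,.
$$
Substitution in (\ref{1.4}) completes the proof.
\end{proof}

\begin{remark}\label{R2.3}
Take $\rho$ from Example \ref{E2.1} and apply (\ref{2.2}) to the odd
extension of a non-decreasing function supported on the positive
half-line. The result is Corollary 2.9 of \cite{Sa}, with
$2\pi^{-1}\nu_m^2+\nu_m/2$ in place of $2\pi^{-1}\nu_m^2+\nu_m$ in the
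upper bound. Safarov derives his pointwise bounds for the spectral
function of the Laplacian from that corollary and the finite speed of
propagation, taking $\de$ to be the distance to the boundary
(Section 3.1 of \cite{Sa}).
\end{remark}

\end{document}
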